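\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Dir}{\slashed{D}_s}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

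\begin{document}
\title{Higher symmetries of the symplectic Dirac operator\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the higher symmetries of the symplectic Dirac operator on
$\mR^{2n}$ for every $n\ge2$. The case $n=1$ is due to Somberg and
\v{S}ilhan. We give an explicit basis of the symmetries of each order, with
their $Sp(2n)$-types. The symmetry algebra is a quantum Hamiltonian reduction
of a Weyl algebra by $SL(2)$. It is a simple Noetherian domain of
Gelfand--Kirillov dimension $6n-2$, generated by the first order symmetries
and one second order symmetry. On a curved manifold the flat count is an upper
bound in every order, and equality in one positive order forces flatness.
\end{abstract}

\tableofcontents

\section{Introduction}

The differential operators which preserve the solutions of a linear equation
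form an associative algebra, and identifying this algebra links the equation
to representation theory. In the best known examples it is generated by a Lie
algebra of geometric transformations. This article treats a natural equation
for which it is not, namely the Dirac equation on Kostant's symplectic spinors
\cite{kos,hab} in dimension at least four. The part usually played by a Lie
algebra is taken here by the covariants of binary quadratic forms.

The model result is Eastwood's description of the higher symmetries of the
Laplacian \cite{eas}; for the orthogonal Dirac operator see Michel \cite{mic}.
The symplectic Dirac operator $\Dir$ is projectively invariant in dimension
two \cite{hks}. Somberg and \v{S}ilhan \cite{ss} used this to prove that its
symmetry algebra on a projectively flat surface is the quotient of
$U(\mathfrak{sl}(3))$ by an explicit primitive ideal, with $(k+1)^3$ new
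symmetries in order $k$. They left higher dimensions and curved manifolds
open. In dimension $2n\ge4$ the known symmetries include the conformally
symplectic affine vector fields \cite{ss} and $2n$ second order operators
found by De Bie, Hol\'ikov\'a and Somberg \cite{bhs}, see also \cite{ehm}. We
know of no classification in these dimensions.

We give the classification for all $n\ge2$ and all orders, determine the
algebra, and prove a sharp bound in the curved case. Our starting point is the
$\mathfrak{sl}(2)$-triple containing $\Dir$ \cite{bss}, which makes the
algebra of polynomial symmetries a step algebra in the sense of Mickelsson
\cite{mick}. A different algebra of this type was applied to symplectic
spinors in \cite{em}. Several tools are borrowed. Formula \eqref{Or} is the
standard expression for singular vectors in a tensor product with a universal
Verma module, and the relation of such vectors to differential operators on
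$G/U$ is explained in \cite{gr}. The index set in Theorem \ref{main1} comes
from Elliott's branching rule for $SO(3)\subset SU(3)$ \cite{ell}. The use of
two coprime polynomials in the proof of simplicity follows \cite{bbp} and has
a recent counterpart for the Laplacian in \cite{sli}.

\section{Summary of the results}

Let $(M,\om,\nabla)$ be a connected symplectic manifold of dimension $2n$ with
a torsion-free symplectic connection and a metaplectic structure. We assume
$n\ge2$ unless stated otherwise. As in \cite{ss},
\[
\om^{ca}\om_{cb}=\de^a_b,\qquad v^a=\om^{ab}v_b,\qquad
[\ga_a,\ga_b]=2\om_{ab},\qquad \Dir=\ga^a\nabla_a .
\]
Differential operators on symplectic spinors have smooth coefficients in the
complex symplectic Clifford bundle. Thus they are locally polynomial in
$\ga_a$ and $\nabla_a$, and their \emph{order} is the degree in $\nabla_a$.
An operator $\cO$ is a \emph{symmetry} if $\Dir\cO=\cO'\Dir$ for some $\cO'$,
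and it is \emph{trivial} if $\cO=Q\Dir$ for some $Q$. We write $\cA(M)$ for
the algebra of symmetries modulo trivial ones, and $\cA^k(M)$ for the classes
having a representative of order at most $k$. For the flat space $\mR^{2n}$ we
write simply $\cA$ and $\cA^k$.

On $\mR^{2n}$ put
\[
p^a=-2\om^{ab}\pa_b,\quad E=x^a\pa_a,\quad
e=\Dir,\quad f=x^a\ga_a,\quad h=-2(E+n).
\]
Let $\cW$ be the Weyl algebra generated by $x^a,\ga^a,p^a$, and let
$\de=\ad e$. For $\si\in\cW$ with $\de^{r+1}\si=0$ we define
\begin{equation}\label{Or}
\cO_r(\si)=\sum_{i=0}^r\frac{(-1)^i}{i!}\,\de^i(\si)\,f^i
\prod_{j=i}^{r-1}(h-j).
\end{equation}
These operators are symmetries. The basic examples are $p^a$ and
\begin{equation}\label{gens}
\begin{aligned}
L^{ab}&=\ga^{(a}\ga^{b)}-2x^{(a}p^{b)},\qquad Y^{ab}=\ga^{[a}p^{b]},\\
T^{abc}&=x^{[a}\ga^bp^{c]}-\om^{[ab}\ga^{c]},\\
K^a&=\cO_2(x^a)=x^ah(h-1)-\ga^af(h-1)+\tfrac12p^af^2 .
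\end{aligned}
\end{equation}
The $L^{ab}$ realize $\mathfrak{sp}(2n)$. The $K^a$ are, up to normalization,
the second order operators of \cite{bhs}.

Let $\cH\subset\cW$ be the space of Weyl ordered polynomials in $x,\ga,p$
whose coefficient tensors are $\om$-trace-free. We consider partitions
$\la=(\la_1\ge\la_2\ge\la_3\ge0)$, with $\la_3=0$ if $n=2$, and denote by
$V_\la$ the irreducible $Sp(2n,\mC)$-module of highest weight $\la$. Let
$\cI_\la$ be the set of integer triples $(i,j,r)$ such that
\begin{gather*}
0\le i\le\la_1-\la_2,\qquad 0\le j\le\la_2-\la_3,\qquad 0\le r\le2(i+j),\\
i\equiv\la_1-\la_2\pmod 2,\qquad
j\equiv\la_2-\la_3\pmod 2\ \text{ if }i=0,
\end{gather*}
and put
\begin{equation}\label{ord}
o_\la(i,j,r)=\frac{\la_1+\la_2+i}{2}
+\max\Bigl\{0,\ \Bigl\lceil\frac{r-i}{2}\Bigr\rceil,\ r-i-j\Bigr\}.
\end{equation}
The first result describes $\cA$ as a filtered vector space.

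\begin{theorem}\label{main1}
(i) Every symmetry on a connected open subset of $\mR^{2n}$ has polynomial
coefficients modulo a trivial symmetry.

(ii) For the basis $\{\si\}$ of $\cH$ given by Lemma \ref{basis}, let
$r(\si)$ be the least $r$ with $\de^{r+1}\si=0$. The operators
$\cO_{r(\si)}(\si)h^l$, $l\ge0$, form a basis of $\cA$, and those of order at
most $k$ form a basis of $\cA^k$.

(iii) As an $Sp(2n,\mC)$-module,
\[
\cA^k/\cA^{k-1}\cong\bigoplus_\la V_\la^{\oplus m_k(\la)},\qquad
m_k(\la)=\#\{(i,j,r)\in\cI_\la:\ o_\la(i,j,r)\le k\}.
\]
\end{theorem}

The sum is finite, since $m_k(\la)=0$ for $\la_1+\la_2>2k$. For example, on
$\mR^4$ the spaces $\cA^0,\cA^1,\cA^2$ have dimensions $1,25,295$. The theorem
is proved in Section \ref{sec:4}.

To describe the product, let $\cD$ be the algebra of polynomial differential
operators in two auxiliary variables $u_1,u_2$, and put $\cB=\cW\otimes\cD$.
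The quadratic elements
\[
\hat e=e+u_1\pa_{u_2},\qquad \hat f=f+u_2\pa_{u_1},\qquad
\hat h=h+u_1\pa_{u_1}-u_2\pa_{u_2}
\]
span a Lie algebra $\hat\gs\cong\mathfrak{sl}(2,\mC)$. Its adjoint action on
$\cB$ integrates to $G=SL(2,\mC)$. The second result is proved in Section
\ref{sec:5}.

\begin{theorem}\label{main2}
(i) There is an isomorphism of algebras $\cA\cong\cB^G/(\cB\hat\gs)^G$.

(ii) The algebra $\cA$ is generated by the first order symmetries $E$, $p^a$,
$L^{ab}$, $T^{abc}$ and the single second order symmetry $K^1$. It is not
generated by $\cA^1$.

(iii) The algebra $\cA$ is a simple Noetherian domain of Gelfand--Kirillov
dimension $6n-2$.
\end{theorem}

Finally, Section \ref{sec:6} compares an arbitrary connection with the flat one.

\begin{theorem}\label{main3}
For every $(M,\om,\nabla)$ and every $k$ we have
$\dim\cA^k(M)\le\dim\cA^k$. If equality holds for one $k\ge1$, then $\nabla$
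is flat.
\end{theorem}

\section{Symplectic spinors and invariant theory}

\subsection{Symmetries in a Darboux chart}\label{chart}

This subsection is valid for $n\ge1$. In Darboux coordinates the Christoffel
symbols with all indices lowered are totally symmetric. In the coordinate frame
\begin{equation}\label{local}
\Dir=\ga^a\pa_a+\Gamma_{abc}(x)\ga^a\ga^b\ga^c,
\end{equation}
where $\Gamma_{abc}$ is a fixed nonzero multiple of these symbols.

Give $\ga^a$ \emph{height} $1$ and $\pa_a$ height $2$. We compare ordered
monomials in $\ga$ and $\pa$ first by height, then by order, then
lexicographically. Commutators lower the height, and the largest monomial of
\eqref{local} is $\ga^1\pa_1$, with coefficient $1$. By division with
remainder, every operator is uniquely of the form $Q\Dir+N$ with $N$
\emph{reduced}, meaning that no monomial of $N$ is divisible by $\ga^1\pa_1$.
Passing to the remainder does not raise the order, and it commutes with left
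multiplication by functions. By uniqueness, a symmetry which is locally
trivial is trivial.

\begin{lemma}\label{finite}
On a connected chart, the reduced symmetries of bounded height form a finite
dimensional space. If the reduced form of a symmetry on $M$ has zero Taylor
series at one point, then the symmetry is trivial on $M$.
\end{lemma}

\begin{proof}
Write $N=\sum c_m(x)m$, where $m$ runs over the reduced monomials of bounded
height. The vanishing of the remainder of $\Dir N$ is a linear first order
system for the functions $c_m$. Its symbol at a complex covector $\xi\ne0$
sends a constant reduced $\nu\ne0$ to the remainder of $\xi_a\ga^a\nu$.

Let $\nu'$ be the part of $\nu$ which is maximal in height and then in order,
read as a commutative polynomial. The corresponding part of the remainder is
the commutative remainder of $(\xi_a\ga^a)\nu'$ modulo $\ga^a\pa_a$. It is
nonzero, because this quadratic form is irreducible and divides neither
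factor. So the symbol is injective for all complex $\xi\ne0$.

It follows that the system has finite type, cf.\ \cite{spe}. Indeed, the
cokernel of the transposed symbol at a point is a finitely generated graded
$\mC[\xi]$-module supported at the origin, so it vanishes in some degree $l$.
Near that point the differentiated system therefore expresses all derivatives
of order $l$ linearly through lower ones. By uniqueness for ordinary
differential equations, a solution is locally determined by its $(l-1)$-jet.
In particular, the set of points near which a symmetry is trivial is open and
closed. Both claims follow.
\end{proof}

We say that $x^a,\ga^a,\pa_a$ have \emph{homogeneity} $1,0,-1$ respectively.
This is the eigenvalue of $\ad E$.

\begin{corollary}\label{poly}
For the flat connection on a connected open subset of $\mR^{2n}$, every
reduced symmetry is polynomial. Hence
\[
\cA=\{\cO\in\cW/\cW e:\ e\,\cO=0\}.
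\]
\end{corollary}

\begin{proof}
Translate a point of the subset to the origin. Since $e$ is homogeneous, the
homogeneous components of the Taylor series of a reduced symmetry are reduced
polynomial symmetries of bounded height. By Lemma \ref{finite}, only finitely
many are nonzero and their sum equals the given symmetry. Division of a
polynomial operator by $e$ stays inside $\cW$, which gives the last claim.
\end{proof}

\subsection{Trace-free polynomials}

From $[\ga^a,\ga_b]=-2\de^a_b$ and $\ga^a\ga_a=-2n$ we obtain
\begin{gather*}
[e,f]=h,\qquad [h,e]=2e,\qquad [h,f]=-2f,\\
\de x^a=\ga^a,\qquad \de\ga^a=p^a,\qquad \de p^a=0 .
\end{gather*}
Thus $\gs=\langle e,h,f\rangle$ is a copy of $\mathfrak{sl}(2)$ commuting with
$Sp(2n)$, and each triple $(x^a,\ga^a,p^a)$ spans its adjoint representation.

Weyl ordering identifies the commutative algebra $\cR=\mC[x,\ga,p]$ with
$\cW$, equivariantly for $Sp(2n)$ and $\ad\gs$. Under this identification the
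order of an operator is its degree $\deg_p$ in $p$. The polynomials
$\bar e,\bar f,\bar h$ corresponding to $e,f,h$ are nonzero multiples of
$\om(\ga,p)$, $\om(x,\ga)$, $\om(x,p)$.

The group $GL(3,\mC)$ acts on $\cR$ by mixing $x,\ga,p$. Both $\de$ and the
grading by $p$-degree come from this action. Weyl's theorem on trace-free
tensors \cite{wey}, \cite[Chapter 10]{gw} gives
\begin{equation}\label{weyl}
\cR=\cH\oplus(\bar e,\bar f,\bar h),\qquad
\cH\cong\bigoplus_\la V_\la\otimes F_\la ,
\end{equation}
where $F_\la$ is the irreducible polynomial $GL(3,\mC)$-module of type $\la$.

\begin{lemma}\label{free}
Every element of $\cW$ is uniquely a finite sum $\sum\si_{ijl}f^ih^je^l$ with
$\si_{ijl}\in\cH$. Its order is the maximum of $\deg_p\si_{ijl}+j+l$ over the
nonzero terms.
\end{lemma}

\begin{proof}
The zero set of $\bar e,\bar f,\bar h$ consists of the triples of vectors
spanning an isotropic subspace. The triples of rank $1,2,3$ form sets of
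dimension $2n+2$, $4n+1$, $6n-3$, the last being empty for $n=2$. As $n\ge2$,
the zero set has codimension $3$, so the three polynomials form a regular
sequence. By \eqref{weyl}, multiplication
$\cH\otimes\mC[\bar f,\bar h,\bar e]\to\cR$ is then bijective. It preserves
both the total degree and the $p$-degree. A product in $\cW$ differs from the
commutative product by terms of smaller total degree and no larger
$p$-degree. Induction on the total degree finishes the proof.
\end{proof}

\subsection{Covariants and an adapted basis}

Suppose that $\mathfrak{sl}(2)$ acts on finitely many triples of variables
$\xi,\eta,\dots$ by the adjoint representation, with $\de\xi_-=\xi_0$,
$\de\xi_0=\xi_+$, $\de\xi_+=0$. The following fact is classical.

\begin{lemma}\label{fft}
The kernel of $\de$ on the polynomial algebra is generated by the scalar
products $\xi\cdot\eta=\xi_0\eta_0-\xi_-\eta_+-\xi_+\eta_-$, the determinants
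of three triples, and the elements $\xi_+$ and $\xi_0\eta_+-\xi_+\eta_0$.
\end{lemma}

\begin{proof}
A highest weight vector of weight $2s$ is obtained from an $SO(3)$-invariant
of degree $s$ in one more vector, by specializing that vector to a fixed null
vector. These invariants are generated by scalar products and determinants
\cite{wey}.
\end{proof}

We use the standard model
\[
\cF=\bigoplus_\la F_\la=\mC[z_-,z_0,z_+,w_-,w_0,w_+,\Delta]/(z\cdot w),
\]
where $\la$ now runs over all partitions with at most three parts. Here $z$ is
the first row of a generic $3\times3$ matrix with columns $x,\ga,p$. The
elements $w_-,w_0,w_+$ are the minors of the first two rows in the columns
$(x,\ga)$, $(x,p)$, $(\ga,p)$, and $\Delta$ is the determinant. The summand
$F_\la$ has degree $(\la_1-\la_2,\la_2-\la_3,\la_3)$ in $(z,w,\Delta)$. The
algebra $\cF$ is a domain. The generators $z_+,w_0,w_+,\Delta$ have $p$-degree
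$1$, and the others have $p$-degree $0$. Put $\alpha=z\cdot z$,
$\beta=w\cdot w$ and
\[
y_-=z_-w_0-z_0w_-,\qquad y_0=z_-w_+-z_+w_-,\qquad y_+=z_0w_+-z_+w_0 .
\]
On each of the triples $z,w,y$ the derivation $\de$ acts as above.

The next lemma is what allows us to count symmetries by their order.

\begin{lemma}\label{basis}
The module $F_\la$ has a basis $m_{i,j,r}$, $(i,j,r)\in\cI_\la$, with the
following properties.

(a) For each $s$, the elements with $r\le s$ span $\ker\de^{s+1}$.

(b) For each $s$, the elements of $p$-degree at most $s$ span the space of all
vectors of $p$-degree at most $s$.

(c) $\deg_p m_{i,j,r}+r=o_\la(i,j,r)$.

\noindent Tensoring with bases of the $V_\la$ gives a basis of $\cH$ with the
same properties.
\end{lemma}

\begin{proof}
Define $\mu,\nu\ge0$ and $\epsilon\in\{0,1\}$ by $\la_1-\la_2=2\mu+i$ and
$\la_2-\la_3=2\nu+j+\epsilon$. The parity condition for $i=0$ says that
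$i\ge\epsilon$. Put
\[
m_{i,j,0}=\Delta^{\la_3}\alpha^\mu\beta^\nu z_+^{i-\epsilon}y_+^\epsilon w_+^j .
\]
In $\cF$ we have $y_+^2=\alpha w_+^2+\beta z_+^2$. By Lemma \ref{fft} and
complete reducibility, the elements $m_{i,j,0}$ therefore span $\ker\de$.

We obtain $m_{i,j,r}$ from $m_{i,j,0}$ by performing the first $r$ of the
following $2(i+j)$ replacements, one factor at a time.
\begin{itemize}
\item[I.] Replace each $z_+$ by $z_0$, and then $y_+$ by $y_0$ if it occurs
($i$ steps).
\item[II.] Replace one $w_+$ by $w_0$ and then by $w_-$, and repeat
($2j$ steps).
\item[III.] Replace $y_0$ by $y_-$ if it occurs, and then each $z_0$ by $z_-$
($i$ steps).
\end{itemize}
By the Leibniz rule, $\de^rm_{i,j,r}$ is a positive multiple of $m_{i,j,0}$,
which has $\ad h$-weight $2(i+j)$. In any finite dimensional
$\mathfrak{sl}(2)$-module, $\de^r$ maps $\ker\de^{r+1}$ into the span of the
highest weight vectors of weight at least $r$. Induction on $r$ gives (a). In
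particular the $m_{i,j,r}$ span $F_\la$.

The $p$-degrees of $\alpha,\beta,y_+,y_0,y_-$ are $1,2,2,1,1$. Thus
$\deg_pm_{i,j,0}=\frac12(\la_1+\la_2+i)$. Each step in I lowers the $p$-degree
by $1$, the steps in II lower it alternately by $0$ and $1$, and the steps in
III preserve it. This proves (c).

It remains to count. Let each generator of $\cF$ also denote its weight for
the diagonal torus of $GL(3)$ together with its degree in $(z,w,\Delta)$,
written multiplicatively. Put $c=z_+w_-=z_0w_0=z_-w_+$. The parts of top
$p$-degree of $\alpha,\beta,y_+,y_0,y_-$ are weight vectors of weights
$z_+z_-$, $w_0^2$, $z_+w_0$, $c$, $z_-w_0$. Sum the weights of the top parts
of all $m_{i,j,r}$ over all $\la$, treating separately the ranges $r<i$,
$i\le r\le i+2j$ and $r>i+2j$. The result is the product of
\[
\frac{1+w_0}{(1-\Delta)(1-z_+z_-)(1-w_0^2)(1-z_0)}
\]
with
\begin{multline*}
\frac{z_+}{(1-z_+)(1-w_+)}+\frac{1+c}{(1-w_+)(1-w_-)}
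+\frac{z_-}{(1-z_-)(1-w_-)}\\
=\frac{(1-z_+z_-)(1-c)}{(1-z_+)(1-z_-)(1-w_+)(1-w_-)} .
\end{multline*}
This product equals
\[
\frac{1-c}{(1-\Delta)\prod_{\bullet\in\{-,0,+\}}(1-z_\bullet)(1-w_\bullet)},
\]
which is the character of $\cF$. Hence our spanning set has $\dim F_\la$
elements and is a basis. Moreover, the number of its elements of $p$-degree at
most $s$ equals the dimension of the space in (b). This proves (b).
\end{proof}

\section{Symbols and construction of higher symmetries}\label{sec:4}

By Lemma \ref{free}, a class $\cO\in\cW/\cW e$ has a unique representative
$\sum\si_{ij}f^ih^j$ with $\si_{ij}\in\cH$. We encode it by the polynomials
\[
c_i(t)=\sum_j\si_{ij}t^j\in\cH[t],\qquad i\ge0,
\]
and call $c_0$ the \emph{trace-free symbol} of $\cO$. Define the order of an
element of $\cH[t]$ as its joint degree in $p$ and $t$. By Lemma \ref{free}
again, the least order of a representative of $\cO$ is the largest order of
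the $c_i$.

We have $e\si=\de(\si)+\si e$, $ef^i=f^ie+if^{i-1}(h-i+1)$ and
$eh^j\in\cW e$. Therefore left multiplication by $e$ acts on $\cW/\cW e$ by
\begin{equation}\label{rec}
c_i\longmapsto \de c_i+(i+1)(t-i)c_{i+1}.
\end{equation}
The same three identities show that $e\,\cO_r(\si)\in\cW e$ for any
$\si\in\cW$ with $\de^{r+1}\si=0$, whether trace-free or not. Write
$(t)_i=t(t-1)\cdots(t-i+1)$.

\begin{proposition}\label{symbols}
An element of $\cA$ is determined by its trace-free symbol and has the same
order as this symbol. An element $c\in\cH[t]$ is the trace-free symbol of a
symmetry if and only if $(t)_i$ divides $\de^ic$ for every $i\ge1$.
\end{proposition}

\begin{proof}
By \eqref{rec}, the equation $e\,\cO=0$ is equivalent to
\[
c_i=\frac{(-1)^i\,\de^ic_0}{i!\,(t)_i}\qquad\text{for all } i\ge1.
\]
Only finitely many of these are nonzero, as $\de$ is locally nilpotent. The
map $\de^i$ raises the order by at most $i$, and division by $(t)_i$ lowers it
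by $i$. So no $c_i$ has larger order than $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is Corollary \ref{poly}. Expand $c=\sum\si\,g_\si(t)$ in the basis of
Lemma \ref{basis}. By property (a), the vectors $\de^i\si$ with $r(\si)\ge i$
are linearly independent and the remaining ones vanish. So the condition of
Proposition \ref{symbols} says that $(t)_{r(\si)}$ divides $g_\si$ for every
$\si$. The trace-free symbol of $\cO_{r(\si)}(\si)h^l$ is
$\si\,(t)_{r(\si)}t^l$. Hence these operators form a basis of $\cA$.

By property (b), the order of $c$ is the maximum of
$\deg_p\si+\deg g_\si$ over the nonzero terms. This proves (ii). By property
(c), for $\si\in V_\la\otimes m_{i,j,r}$ the operator $\cO_r(\si)h^l$ has
order $o_\la(i,j,r)+l$. For given $k$, it has order $k$ for exactly one $l$ if
$o_\la(i,j,r)\le k$, and for none otherwise. Since $\cO_r$ is
$Sp(2n)$-equivariant, (iii) follows.
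\end{proof}

\begin{corollary}\label{first}
The space $\cA^1$ is spanned by $1$, $E$, $p^a$, $L^{ab}$, $Y^{ab}$,
$T^{abc}$. Apart from their index symmetries, the only linear relation between
them is $\om_{ab}Y^{ab}=0$. Thus $\dim\cA^1=4n^2+2n+1+\binom{2n}3$.
\end{corollary}

\begin{proof}
The operators $L^{ab}$ and $T^{abc}$ are the Weyl orderings of the scalar
products and, up to a factor, of the determinants in Lemma \ref{fft}. So they
commute with $\gs$. Also $\de p^a=\de Y^{ab}=0$ and $\om_{ab}Y^{ab}=2e$.
Modulo $\bar e$ the corresponding polynomials satisfy no further linear
relation, because a nonzero $3$-form is never of the shape $\xi_a\om_{bc}$.
The span is therefore
\[
\mC^2\oplus V\oplus S^2V\oplus\Lambda^2_0V\oplus\Lambda^3V,\qquad V=V_{(1)}.
\]
On the other hand, \eqref{ord} takes the value $0$ only for $\la=0$. It takes
the value $1$ twice for $\la=(1)$, once for each of $(2)$, $(1,1)$, $(1,1,1)$,
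and for no other $\la$. By Theorem \ref{main1}(iii), this span is all of
$\cA^1$.
\end{proof}

The operators $Y^{ab}$ and $T^{abc}$ are odd in $\ga$ and have non-scalar
principal symbols. They lie outside the class of first order operators
considered in the last section of \cite{ss}. They are symplectic analogues of
the operators attached to conformal Killing--Yano forms in \cite{bc}.

\section{The algebra of higher symmetries}\label{sec:5}

Theorem \ref{main2} is the combination of the three propositions in this
section.

\begin{proposition}
There is an isomorphism of algebras $\cB^G/(\cB\hat\gs)^G\cong\cA$.
\end{proposition}

\begin{proof}
Put $\cQ=\cB/\cB\hat\gs$. By complete reducibility,
$\cQ^G=\cB^G/(\cB\hat\gs)^G$. Filter $\cB$ by the total degree in the factor
$\cW$ alone. Then $\hat e,\hat f,\hat h$ have the same leading terms as
$e,f,h$. The proof of Lemma \ref{free} therefore gives a $G$-equivariant
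isomorphism of left $\cD$-modules
\begin{equation}\label{Q}
\cQ\cong\cD\otimes\cH=\mC[u_1,u_2]\otimes\bigl(\mC[\pa_{u_1},\pa_{u_2}]\otimes\cH\bigr).
\end{equation}

Let $\gm=(u_1,u_2-1)\subset\mC[u_1,u_2]$, and write $\xi_u=\hat\xi-\xi$ for
$\xi\in\gs$. Since $e_u\in\gm\cD$, the inclusion $\cW\subset\cB$ induces a map
of left $\cW$-modules
\[
\iota:\cW/\cW e\longrightarrow\cQ/\gm\cQ=(\cD/\gm\cD)\otimes\cH .
\]
It sends $\si f^ih^j$ to $(-h_u)^j(-f_u)^i\otimes\si$. Modulo $\gm\cD$, the
operator $(-h_u)^j(-f_u)^i$ has leading term $\pa_{u_2}^j(-\pa_{u_1})^i$. So
these operators form a basis of $\cD/\gm\cD$, and $\iota$ is bijective.

By \eqref{Q}, the elements of $\cQ^G$ are the $G$-equivariant polynomial maps
from $\mC^2$ to the locally finite $G$-module
$\mC[\pa_{u_1},\pa_{u_2}]\otimes\cH$. The orbit of the point $(0,1)$ is
$\mC^2\setminus\{0\}$, and its stabilizer is the unipotent group generated by
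$\hat e$. Regular functions on this orbit extend to $\mC^2$. Hence evaluation
at $(0,1)$ identifies $\cQ^G$ with the kernel of $\ad\hat e$ on $\cQ/\gm\cQ$.
On $\cQ$ the operator $\ad\hat e$ is left multiplication by $\hat e$. On
$\cQ/\gm\cQ$ it is thus left multiplication by $e$. By Corollary \ref{poly} we
obtain a linear bijection $\cQ^G\to\cA$.

Finally, the space $\gm\cB+\cB\hat\gs$ is stable under left multiplication by
$\cW$ and right multiplication by $\cB^G$. If $b,b'\in\cB^G$ are congruent
modulo this space to $w,w'\in\cW$, then $bb'\equiv wb'\equiv ww'$. So the
bijection is multiplicative.
\end{proof}

\begin{proposition}
The algebra $\cA$ is generated by $E,p^a,L^{ab},T^{abc},K^1$, and it is not
generated by $\cA^1$. It is a Noetherian domain of Gelfand--Kirillov dimension
$6n-2$.
\end{proposition}

\begin{proof}
Filter $\cW$ by total degree. Then $\gr\cA$ is a subalgebra of the domain
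$\cR/(\bar e)$. As $\de$ is a locally nilpotent derivation of $\cR$, the formula
\[
\Pi(\si)=\sum_{i\ge0}\frac{1}{i!}\Bigl(-\frac{\bar f}{\bar h}\Bigr)^i\de^i\si
\]
defines an algebra homomorphism $\Pi:\cR\to(\cR/(\bar e))[\bar h^{-1}]$. If
$\si$ has pure total degree and $\de^{r+1}\si=0$, then $\bar h^r\Pi(\si)$ is
either zero or the leading term of the class of $\cO_r(\si)$.

The basis elements in Theorem \ref{main1}(ii) have leading terms
$\bar h^{r(\si)+l}\Pi(\si)$. Setting $\bar f=0$ turns them into the linearly
independent elements $\si\bar h^{r(\si)+l}$. So the leading terms form a basis
of $\gr\cA$, and
\begin{equation}\label{loc}
(\gr\cA)[\bar h^{-1}]\cong\bigl(\cR/(\bar e,\bar f)\bigr)[\bar h^{-1}].
\end{equation}

By $\mathfrak{sl}(2)$-theory, in $\cR$ we have
$\ker\de^{r+1}=\sum_{s\le r}(\ad f)^s\ker\de$. By Lemma \ref{fft}, $\ker\de$
is generated by the polynomials $L^{ab},T^{abc},p^a,Y^{ab}$. The Leibniz rule
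shows that $\ker\de^{r+1}$ is spanned by products
$\prod_\kappa(\ad f)^{s_\kappa}g_\kappa$ of such generators $g_\kappa$ with
$\sum s_\kappa\le r$. The map $\bar h^r\Pi$ sends this product to
\[
\bar h^{\,r-\sum s_\kappa}\prod_\kappa
\bar h^{s_\kappa}\Pi\bigl((\ad f)^{s_\kappa}g_\kappa\bigr).
\]
Consequently $\gr\cA$ is generated by the leading terms of the finitely many
symmetries
\begin{equation}\label{list}
h,\quad L^{ab},\quad T^{abc},\quad \cO_s\bigl((\ad f)^sp^a\bigr),\quad
\cO_s\bigl((\ad f)^sY^{ab}\bigr),\qquad s=0,1,2 .
\end{equation}
These symmetries then generate $\cA$. A positively filtered algebra whose
associated graded algebra is a finitely generated commutative domain is a
Noetherian domain, and its Gelfand--Kirillov dimension is the Krull dimension
of the graded algebra \cite[Chapters 1 and 8]{mr}. By \eqref{loc} this
dimension is $6n-2$.

We now shorten the list \eqref{list}. We have
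$[T^{abc},p^d]=2\om^{d[a}Y^{bc]}$, and $T^{abc}$ commutes with $\gs$. Hence
\[
\bigl[T^{abc},\cO_s\bigl((\ad f)^sp^d\bigr)\bigr]
=2\,\cO_s\bigl((\ad f)^s\om^{d[a}Y^{bc]}\bigr).
\]
In dimension at least $3$ the contractions of $3$-forms with vectors span all
$2$-forms. So the last family in \eqref{list} is redundant. The preceding
family consists of $p^a$, $2\cO_1(\ga^a)$ and $4K^a$. The operator
$\cO_1(\ga^a)=\ga^ah-p^af$ has order one, so it is covered by Corollary
\ref{first}. The $K^a$ span an irreducible module under $\ad L^{bc}$, so $K^1$
suffices.

By Corollary \ref{first}, $\cA^1$ is spanned by elements of homogeneity $0$
and $-1$. The class of $K^1$ is nonzero and has homogeneity $1$. Thus it is
not in the subalgebra generated by $\cA^1$.
\end{proof}

\begin{lemma}\label{shap}
In $\cA$ we have $K^a\pa_a=\phi(h)$ and $\pa_aK^a=\psi(h)$, where
\[
\phi(h)=-\tfrac12(h+2n)(h+2)(h+3),\qquad
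\psi(h)=-\tfrac12(h-2n+2)h(h-1).
\]
\end{lemma}

\begin{proof}
We compute modulo $\cW e$, so that $ef\equiv h$. From $\pa_ax^a=E+2n$ and
$\pa_ap^a=0$ we get $\pa_aK^a\equiv(E+2n-1)h(h-1)=\psi(h)$. Next,
\[
h\pa_a=\pa_a(h+2),\qquad f\pa_a=\pa_af-\ga_a,\qquad
f^2\pa_a=\pa_af^2-2\ga_af-2x_a .
\]
It follows that $\ga^af\pa_a=ef+2n\equiv-2E$ and
$\frac12p^af^2\pa_a=-2ef-2(E+2n)\equiv2E$. Therefore
\[
K^a\pa_a\equiv E(h+2)(h+1)+2E(h+1)+2E=E(h+2)(h+3)=\phi(h).\qedhere
\]
\end{proof}

\begin{proposition}
The algebra $\cA$ is simple.
\end{proposition}

\begin{proof}
Let $J$ be a nonzero two-sided ideal. Commutation with $\pa_a$ differentiates
the coefficients of a reduced operator, so $J$ contains a nonzero class with
constant coefficients. Among all constant coefficient representatives of
nonzero elements of $J$, choose $\cO$ of least degree $d$ in $\ga$. Its part
$q(\ga,p)$ of degree $d$ is not divisible by $\bar e$. Otherwise we could
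lower $d$ by subtracting a left multiple of $e$.

The operator $[Y^{ab},\cO]$ represents an element of $J$ and has degree less
than $d$ in $\ga$. It is therefore trivial. So its part of degree $d-1$, namely
\[
(\om^{ac}p^b-\om^{bc}p^a)\frac{\pa q}{\pa\ga^c},
\]
is divisible by $\bar e$. For fixed $p\ne0$ the constant vector fields in this
display span the hyperplane $\bar e=0$ in the space of $\ga$. Thus
$q(\cdot,p)$ is constant on that hyperplane. If $d>0$, the constant is
$q(0,p)=0$. Then $q$ vanishes on the irreducible quadric $\bar e=0$ and is
divisible by $\bar e$, a contradiction. Hence $d=0$, that is,
$J\cap\mC[p]\ne0$.

This intersection is stable under $\ad E$ and $\ad L^{ab}$. The symmetric
powers of the standard representation of $\mathfrak{sp}(2n)$ are irreducible,
so $J$ contains all products $\pa_{a_1}\cdots\pa_{a_m}$ for some $m$. By Lemma
\ref{shap} and $hK^a=K^a(h-2)$, it contains both
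\begin{align*}
K^{a_1}\cdots K^{a_m}\pa_{a_m}\cdots\pa_{a_1}&=\prod_{l=0}^{m-1}\phi(h+2l),\\
\pa_{a_1}\cdots\pa_{a_m}K^{a_m}\cdots K^{a_1}&=\prod_{l=0}^{m-1}\psi(h-2l).
\end{align*}
All roots of the first polynomial are at most $-2$, and all roots of the
second are at least $0$. They are coprime, so $1\in J$.
\end{proof}

\section{Symmetries on curved manifolds}\label{sec:6}

We filter symmetries by their order of vanishing at a point. This is a
familiar device for infinitesimal automorphisms of geometric structures, see
for instance \cite{kt}. The obstruction to equality comes from the next lemma.

\begin{lemma}\label{obstr}
Let $\rho=\rho_{dabc}\,x^d\ga^a\ga^b\ga^c$, with $\rho_{dabc}$ constant and
symmetric in $a,b,c$. If $\rho\in e\cW+\cW e$, then $\rho_{dabc}$ is totally
symmetric.
\end{lemma}

\begin{proof}
By \eqref{rec}, the polynomials $c_i$ of any element of $e\cW+\cW e$ satisfy
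\begin{equation}\label{test}
c_i(i)\in\de\cH\qquad\text{for all } i\ge0.
\end{equation}
The space $e\cW+\cW e$ is $Sp(2n)$-stable, and
$V\otimes S^3V=V_{(4)}\oplus V_{(3,1)}\oplus V_{(2)}$, where $V_{(4)}$
consists of the totally symmetric tensors. So it suffices to show that
\eqref{test} fails on the last two summands.

The summand $V_{(3,1)}$ is $V_{(3,1)}\otimes z_0^2w_-\subset\cH$, and there
$c_0$ is the element itself. By $\ad h$-weight, a preimage of $z_0^2w_-$ under
$\de$ could be chosen in the span of $z_-z_0w_-$ and $z_-^2w_0$. Using
$z_0w_0=z_-w_++z_+w_-$ we find
\begin{align*}
\de(z_-z_0w_-)&=z_0^2w_-+2z_-z_+w_-+z_-^2w_+,\\
\de(z_-^2w_0)&=2z_-z_+w_-+3z_-^2w_+ .
\end{align*}
The three monomials on the right are linearly independent in $\cF$. Hence
$z_0^2w_-$ has no preimage.

The summand $V_{(2)}$ consists of the Weyl orderings
$\si f+\frac12[f,\si]$ of $\bar f\si$, for $\si\in V_{(2)}\otimes z_0^2$.
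There $c_1=\si$. The only candidates for a preimage of $z_0^2$ are the
multiples of $z_-z_0$, and $\de(z_-z_0)=z_0^2+z_-z_+$. So \eqref{test} fails
again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $o\in M$ and Darboux coordinates centred at $o$. The time-one flow of a
cubic Hamiltonian changes $\Gamma_{abc}(o)$ by an arbitrary symmetric tensor,
so we may assume $\Gamma_{abc}(o)=0$. The Taylor expansion of \eqref{local} by
homogeneity is then
\[
\Dir=e+\Gamma_1+\Gamma_2+\cdots,\qquad
\Gamma_1=\pa_d\Gamma_{abc}(o)\,x^d\ga^a\ga^b\ga^c .
\]

Take a nonzero element of $\cA^k(M)$, and let $\cO$ be its reduced form near
$o$, with $\Dir\cO=\cO'\Dir$. By Lemma \ref{finite}, the Taylor series of
$\cO$ is nonzero. Its component $\cO_{\rm low}$ of lowest homogeneity is a
reduced element of $\cW$ of order at most $k$. Since $\cW$ is a domain,
comparison of lowest components gives
$e\,\cO_{\rm low}=\cO'_{\rm low}\,e$. So $\cO_{\rm low}$ represents a nonzero
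element of $\cA^k$. Filter $\cA^k(M)$ by the lowest homogeneity. The
filtration is separated, and we have just embedded its associated graded space
in $\cA^k$. This proves the inequality.

Suppose that equality holds and $k\ge1$. Then the embedding is onto, so some
symmetry has an expansion $\cO=E+\cO_1+\cO_2+\cdots$. From $eE=(E+1)e$ we get
$\cO'=(E+1)+\cO_1'+\cO_2'+\cdots$. The component of homogeneity $1$ in
$\Dir\cO=\cO'\Dir$ reads
\[
e\,\cO_2+\Gamma_1E=\cO_2'\,e+(E+1)\Gamma_1 .
\]
As $[E,\Gamma_1]=\Gamma_1$, this gives $2\Gamma_1=e\,\cO_2-\cO_2'\,e$. By
Lemma \ref{obstr}, the tensor $\pa_d\Gamma_{abc}(o)$ is totally symmetric. The
curvature at $o$ is a multiple of
$\pa_d\Gamma_{abc}(o)-\pa_a\Gamma_{dbc}(o)$, so it vanishes. The point $o$ was
arbitrary.
\end{proof}

\section{Comments and open questions}

The proofs show why dimension two is exceptional. For $n=1$ the isotropic
triples have codimension $2$ rather than $3$. Lemma \ref{free} then fails, and
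first order symmetries of homogeneity $1$ appear. They complete the affine
vector fields to the algebra $\mathfrak{sl}(3)$ of \cite{bhs,hks,ss}. The
proof of the inequality in Theorem \ref{main3} uses only Subsection
\ref{chart}, so it holds for $n=1$ as well. Combined with the flat count in
\cite{ss}, it gives $\dim\cA^k(M)\le\sum_{i=0}^k(i+1)^3$ on every connected
surface with a symplectic connection.

Theorem \ref{main2} determines the product in $\cA$, but we have not written a
minimal set of relations between the generators \eqref{gens}. For curved
connections we have proved a bound and characterized equality, which is less
than a classification. It remains open which curvature conditions allow a
given flat symmetry to survive, and whether a non-flat connection in dimension
$2n\ge4$ can have a symmetry algebra of Gelfand--Kirillov dimension $6n-2$.

\end{document}
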